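\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ass}[teo]{Assumption}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\can}{\mathrm{can}}
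\newcommand{\ord}{\mathrm{ord}}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Det}{\mathtt{Det}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title[The explicit reciprocity law for diagonal classes]{The explicit reciprocity law for diagonal classes of higher level: a proof on the ordinary locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Marannino's explicit reciprocity law for the diagonal class of a balanced triple $(f,g,h)$ of eigenforms, where $f$ is $p$-ordinary and $g,h$ are $p$-depleted, for instance supercuspidal at $p$. The argument is the same in all weights and levels. It uses no semistable model and no syntomic, Hyodo--Kato or rigid cohomology.
\end{abstract}

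\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

\subsection{Main result}
Let $p$ be an odd prime and let $N=Mp^t\geq 5$, with $p\nmid M$ and $t\geq 1$. Let $f,g,h$ be normalized cusp forms of level $N$, weights $k,l,m\geq 2$ and characters $\chi_f,\chi_g,\chi_h$, which are eigenforms for the operators $T_\ell$ with $\ell\nmid N$.

\begin{ass}\label{mainass}
The following conditions are in force throughout.
\begin{enumerate}[(i)]
\item We have $\chi_f\chi_g\chi_h=1$, and each of $k,l,m$ is smaller than the sum of the other two.
\item We have $U_pg=U_ph=0$.
\item There is an ordinary $p$-stabilized newform $\breve f$ of weight $k$, tame level $M_1\mid M$ and level dividing $M_1p^t$, with the same character and the same eigenvalues away from $N$ as the Atkin--Lehner transform $w_N(f)$.
\end{enumerate}
\end{ass}

Choose a finite extension $L/\Q_p$ containing the coefficients of these forms and a primitive $N$-th root of unity. Put
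\[
(r_1,r_2,r_3)=(k-2,l-2,m-2),\qquad r=\tfrac12(r_1+r_2+r_3),\qquad n=r-r_1 .
\]
By (i), $n$ is an integer with $0\leq n\leq\min(r_2,r_3)$.

The diagonal class $\kappa(f,g,h)$ of \cite{BSV22} takes values in the representation $V(f,g,h)=V(f)\otimes V(g)\otimes V(h)(-1-r)$. We only consider its restriction to $G_{\Q_p}$. Following \cite{Mar24}, we call the triple \emph{convenient} if there is a finite extension $F/\Q_p$, with residue field of order $p^{c}$, such that $V(f,g,h)$ is crystalline over $F$ and neither $1$ nor $p^{-c}$ is an eigenvalue of $\varphi^c$ on $D_{\cris,F}(V(f,g,h))$. In that case the Bloch--Kato logarithm of $\kappa(f,g,h)$ is defined, and it can be evaluated on a distinguished de Rham vector $\eta_f^{\varphi=a_p}\otimes\omega_g\otimes\omega_h\otimes t_{r+2}$. These objects are recalled in Section \ref{sec:ext}.

For a $p$-adic modular form $\xi$ of weight $k$ and level $N$, set
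\begin{equation}\label{eq:lambda}
\lambda(\xi)=a_1\big(e_{\breve f}\,\Tr_{Mp^t/M_1p^t}(e_\ord\,\xi)\big).
\end{equation}
Here $e_\ord$ is Hida's projector, $e_{\breve f}$ is the projector onto $\breve f$, and $a_1$ is the coefficient of $q$. Let $d=q\frac{d}{dq}$; this operator is invertible on $p$-depleted forms.

\begin{teo}\label{main}
If $(f,g,h)$ satisfies Assumption \ref{mainass} and is convenient, then
\[
\log_\BK(\kappa(f,g,h))\big(\eta_f^{\varphi=a_p}\otimes\omega_g\otimes\omega_h\otimes t_{r+2}\big)
=(-1)^{k-2}(r-k+2)!\cdot\lambda\big(d^{(k-l-m)/2}g\times h\big).
\]
\end{teo}

\begin{rmk}
This is \cite[Theorem 5.2]{Mar24}, our triple being the one written $(f',g,h')$ there. It contains the supercuspidal case announced in \cite[Theorem 1.2]{Mar24}. That announcement displays $g\times d^{(k-l-m)/2}h$ in place of $d^{(k-l-m)/2}g\times h$. Since $\lambda\circ d=0$, the two expressions differ by the sign $(-1)^{(k-l-m)/2}$. The sign in such a formula depends on orientation conventions. Ours are fixed in Section \ref{sec:conv}, and they give the sign of \cite[Theorem 5.2]{Mar24}.
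\end{rmk}

\subsection{Earlier work and strategy of the proof}
For $g$ and $h$ of finite slope, formulas of this type are due to Darmon--Rotger \cite{DR14,DR17} and Bertolini--Seveso--Venerucci \cite{BSV20}. Marannino's proof of Theorem \ref{main} adapts their syntomic method to a semistable model of $X_1(N)$. It passes through several versions of finite polynomial cohomology, and for $(k,l,m)\neq(2,2,2)$ it appeals to the theory with coefficients developed in \cite{ABSV25}.

The work closest to ours is that of Huang--Kazi--Marannino \cite{HKM26}, which builds on a method of Sangiovanni Vincentelli and Skinner. There the diagonal class is realized as an extension in the cohomology of a mapping fibre. Its logarithm is read off from the filtered $(\varphi,N)$-module of the extension, using a Frobenius polynomial and a rigid primitive over the overconvergent ordinary locus of the square of the modular curve. We share with that work the idea of replacing syntomic cup products by a comparison between the Frobenius and Hodge splittings of an extension. The final $q$-expansion calculation is also a known one, from \cite{BDP13,DR14,BSV20}.

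These approaches must match the Frobenius coming from a global cohomology group with the Frobenius of the ordinary locus. When $p\mid N$ this is the delicate step, because the modular curve has bad reduction. We avoid it by restricting \emph{\'etale} classes to the ordinary affinoid $\A$ through the cusp $\infty$. This affinoid has good reduction over $\Z_p$ whatever $t$ is. We make two observations about its pro-\'etale cohomology with coefficients in the period sheaf $\B_\cris$.
\begin{enumerate}[(a)]
\item Every \'etale class killed by $U_p$ vanishes there (Lemma \ref{key}).
\item The functional $\lambda$ extends to it, and the resulting crystalline period is $\eta_f^{\varphi=a_p}$ (Proposition \ref{eta}).
\end{enumerate}
The diagonal class is an extension in the $H^1$ of a local system on the modular curve. By (a) and (b), the period $\eta_f^{\varphi=a_p}$ extends canonically to this extension, and the extended period kills the Frobenius splitting. Its value on the Hodge splitting follows from the Leibniz rule.

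Besides Hida's classicality theorem and the basic results of \cite{BK90}, the proof uses two general comparison theorems, stated in Section \ref{sec:comp}. One is the de Rham comparison, which needs no integral model. The other is the local crystalline comparison for a smooth affine formal curve over $\Z_p$. No result of \cite{Mar24} or \cite{HKM26} is used.

\subsection*{Notation and conventions}
We write $G=G_{\Q_p}$, and a bar denotes base change to $\bar\Q_p$. Representations, local systems, vector bundles and tensor products are $L$-linear. Accordingly $B_\cris$, $B_\dR$ and the period sheaves $\B_\cris$, $\B_\dR$ stand for the usual ones tensored over $\Q_p$ with $L$. We abbreviate $D_\dR$ to $D$, and we identify $D(L(i))$ with $L$ by its canonical generator $t_i$, which satisfies $\varphi t_i=p^{-i}t_i$. Finally,
\[
a=a_p(\breve f),\qquad \beta=p^{k-1}/a .
\]

\section{Diagonal classes as extensions}\label{sec:ext}
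In this section we recall the objects in Theorem \ref{main}, and we realize the diagonal class in the cohomology of a single modular curve.

\subsection{Definitions}\label{sec:conv}
Let $Y/\Q_p$ classify elliptic curves $E$ with an embedding $\iota\colon\mu_N\hookrightarrow E$, and let $X$ be its compactification. We write $\Omega^1_{\log}$ for the differentials on $X$ with simple poles at the cusps. The cusp $\infty$ is given by the Tate curve with its standard $\mu_N$.

Let $\HH$ and $\Hs$ be the first relative \'etale and de Rham cohomology of the universal curve, the latter extended canonically to $X$. Let $\omega\subset\Hs$ be the Hodge bundle, and put $\HH_j=\Sym^j\HH$ and $\Hs_j=\Sym^j\Hs$. At $\infty$ the bundle $\Hs$ has the usual basis $\omega_\can,\eta_\can$, with
\[
\nabla\omega_\can=\eta_\can\tfrac{dq}{q},\qquad\nabla\eta_\can=0 .
\]
The map $\xi\mapsto\omega_\xi=\xi\,\omega_\can^{j}\frac{dq}q$ identifies modular forms of weight $j+2$ with
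\begin{equation}\label{eq:hodge}
H^0(X,\omega^j\otimes\Omega^1_{\log})=\Fil^{j+1}H^1_\dR(Y,\Hs_j).
\end{equation}

We orient the pairing $\HH\otimes\HH\to L(-1)$ so that $(\omega_\can,\eta_\can)=1$. It extends to $\HH_j$ by $(x^j,y^j)=(x,y)^j$, and we identify $\HH_j(j)$ with $\HH_j^\vee$ by $x\mapsto(x,\cdot\,)$. Poincar\'e duality is $(z,y)\mapsto\Tr(z\cup y)$, with $y$ compactly supported. On $Y^3$ we identify $y_1\otimes y_2\otimes y_3$ with the cross product $y_1\times y_2\times y_3$. The edge maps $\HS$ of the Hochschild--Serre spectral sequence are normalized by $\HS(b\cup z)=b\cup\bar z$, where $b$ is a class in $H^1(G,-)$ and $\bar z$ is the geometric restriction of $z$.

For $\xi\in\{f,g,h\}$ of weight $j+2$, let $V^*(\xi)\subset H^1_c(\bar Y,\HH_j)$ be the eigenspace of $\xi$ for the diamond operators and the $T_\ell$ with $\ell\nmid N$. It injects into $H^1(\bar Y,\HH_j)$, and $\omega_\xi\in\Fil^{j+1}D(V^*(\xi))$. Its dual $V(\xi)$ is the largest quotient of $H^1(\bar Y,\HH_j)(j+1)$ on which these operators act as on $w_N(\xi)$.

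\begin{defi}\label{defeta}
The space $D(V^*(f))/\Fil^1$ is dual to $\Fil^0D(V(f))$, which consists of the cusp forms with the eigenvalues of $w_N(f)$. So $\lambda$ defines an element of it. We let $\eta_f=\eta_f^{\varphi=a_p}\in D(V^*(f))$ be the lift of this element to the part where Frobenius has slope zero.
\end{defi}

There is at most one such lift, because the slope zero part meets $\Fil^1$ trivially by weak admissibility. Proposition \ref{eta} will construct it. The vector $\eta_f\otimes\omega_g\otimes\omega_h\otimes t_{r+2}$ lies in the step $\Fil^n\subset\Fil^0$ of $D(V(f,g,h)^\vee(1))$, so it is a functional on $D(V(f,g,h))/\Fil^0$.

Take a local basis $x_1,x_2$ of $\HH$ with $(x_1,x_2)=1$, and let $y_1,y_2$ and $z_1,z_2$ be copies of it. The polynomial
\[
\Det=(x_1y_2-x_2y_1)^{r-r_3}(x_1z_2-x_2z_1)^{r-r_2}(y_1z_2-y_2z_1)^{r-r_1}
\]
is a global section of $\HH_{r_1}\otimes\HH_{r_2}\otimes\HH_{r_3}(r)$. Let $\Delta\colon Y\to Y^3$ be the diagonal. As $Y$ is an affine curve, $H^4(\bar Y^3,-)$ vanishes on local systems, and $\HS(\Delta_*\Det)$ is defined in $H^1\big(G,H^3(\bar Y^3,\HH_{r_1}\boxtimes\HH_{r_2}\boxtimes\HH_{r_3})(r+2)\big)$. Its image in $H^1(G,V(f,g,h))$ is $\kappa=\kappa(f,g,h)$.

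\begin{rmk}
The papers \cite{BSV22,Mar24} use the model of $Y$ that classifies points of order $N$. The two models are isomorphic over $\Q_p(\zeta_N)\subset L$, compatibly with universal curves and $q$-expansions. The two actions of $G$ on cohomology differ by diamond operators, and these act trivially on $V(f,g,h)$ because $\chi_f\chi_g\chi_h=1$. The class $\kappa$ and the test vector can be compared after restriction to $\Q_p(\zeta_N)$, where their definitions agree. Hence Theorem \ref{main} does not depend on the model.
\end{rmk}

\subsection{A cup product formula}
Define $*\colon\HH_{r_2}\otimes\HH_{r_3}\to\HH_{r_1}(-n)$ by $(y*z,x)=(\Det,x\otimes y\otimes z)$. We have $(\Det,x^{r_1}\otimes y^{r_2}\otimes z^{r_3})=(x,y)^{r-r_3}(x,z)^{r-r_2}(y,z)^n$, and therefore
\begin{equation}\label{eq:star}
y^{r_2}*z^{r_3}=(-1)^{r_1}(y,z)^n\,y^{r_2-n}z^{r_3-n}.
\end{equation}
Since $H^0_c(\bar Y,\HH_j)=0$, we have $H^1_c(Y,\HH_j\otimes V(\xi))=\Hom_G(V^*(\xi),H^1_c(\bar Y,\HH_j))$. Let $c_\xi$ be the class corresponding to the inclusion. We use the same symbol for its image in cohomology without supports.

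\begin{lemma}\label{cup}
\leavevmode
\begin{enumerate}[(i)]
\item The class $\kappa$ is the image of $\HS(c_g*c_h)\in H^1\big(G,H^1(\bar Y,\HH_{r_1})(-n)\otimes V(g)\otimes V(h)\big)$.
\item The class $\kappa$, and the fibre of $c_h$ at any closed point of $Y$, lie in $H^1_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hochschild--Serre spectral sequence is multiplicative. So on $Y$, applying $\HS$ to a class $z$ and projecting to $V(f)$ gives $\Tr(z\cup c_f)$, and likewise on $Y^3$ with $c_f\times c_g\times c_h$. By the projection formula,
\[
\kappa=\Tr\big(\Delta_*\Det\cup(c_f\times c_g\times c_h)\big)=\Tr\big(\Det\cup c_f\cup c_g\cup c_h\big)=\Tr\big((c_g*c_h)\cup c_f\big).
\]
This proves (i). The same argument shows that the fibre of $c_h$ at $y$ is an Abel--Jacobi class of the point $y$. Up to sign, Abel--Jacobi classes are the extensions given by the Gysin sequence \cite[\S9]{Jan90}. The two extensions in (ii) are thus subquotients of the cohomology of $Y^3\smallsetminus\Delta(Y)$ and of $Y\smallsetminus\{y\}$, with coefficients in de Rham local systems. Such cohomology is de Rham by \cite[Theorem 1.1]{DLLZ23}.
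\end{proof}

For a convenient triple, $\varphi$ has no nonzero fixed vector in $D_\cris(V(f,g,h))$ or in $D_\cris(V(f,g,h)^\vee(1))$. By \cite[Proposition 3.8 and Corollary 3.8.4]{BK90}, the map $\exp\colon D(V(f,g,h))/\Fil^0\to H^1_g(G,V(f,g,h))$ is then bijective. Its inverse is $\log_\BK$.

\subsection{The extension}
For $\xi\in\{g,h\}$, let $V_\xi^*$ be the kernel of $U_p$ on $V^*(\xi)$, and let $V_\xi$ be its dual. Then $\omega_\xi\in D(V_\xi^*)$. Let $V_f$ be the quotient of $V(f)$ by the kernel of $U_p$, and put
\[
K=V_f(-1-r)\otimes V_h,\qquad V=\Hom(V_g^*,K).
\]
Thus $V$ is a quotient of $V(f,g,h)$. We keep the names $c_g,c_h,\kappa$ for the images of these classes in the quotients.

Let $\GG$ be the extension of local systems on $Y$ with class $c_h$, and let $\EE$ be the pushout of $\HH_{r_2}\otimes\GG$ along $*$:
\begin{gather}
0\to\HH_{r_3}\otimes V_h\to\GG\to L\to0,\label{eq:G}\\
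0\to\HH_{r_1}(-n)\otimes V_h\to\EE\to\HH_{r_2}\to0.\label{eq:E}
\end{gather}
Both have de Rham fibres by Lemma \ref{cup}, and unipotent monodromy at the cusps. There is an exact sequence
\[
H^0(\bar Y,\HH_{r_2})\to H^1(\bar Y,\HH_{r_1})(-n)\otimes V_h\to H^1(\bar Y,\EE)\to H^1(\bar Y,\HH_{r_2})\to0 .
\]
The first term is zero unless $r_2=0$. In that case its image is spanned by $\bar c_h$, which is killed by $U_p\otimes1$. So this image always maps to zero in the quotient $K$ of the second term. Let $\tilde Z\subset H^1(\bar Y,\EE)$ be the preimage of $V_g^*$. Pushing out to $K$, we get a quotient $Z$ of $\tilde Z$ and an extension
\begin{equation}\label{eq:Z}
0\to K\to Z\to V_g^*\to0 .
\end{equation}
Its class $[Z]\in H^1(G,V)$ is represented by $\sigma\mapsto(\sigma-1)s$, for any linear section $s$.

\begin{lemma}\label{extclass}
We have $[Z]=-\kappa$ in $H^1(G,V)$.
\end{lemma}

\begin{proof}
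Let $\delta$ be the connecting map of \eqref{eq:E} on $Y$. The Leibniz rule gives $\delta(c_g)=-c_g*c_h$, so we must show that $\HS(\delta c_g)$ maps to $[Z]$. This is an instance of \cite[Lemma 9.5]{Jan90}; we check it on cocycles in order to control the sign.

The curve $Y$ is a $K(\pi,1)$. Let $\bar\Pi\subset\Pi$ be its geometric and arithmetic fundamental groups. If a $2$-cocycle $z$ vanishes on $\bar\Pi\times\bar\Pi$, then with our normalization $\HS(z)$ sends $\sigma$ to the class of
\[
\bar\Pi\ni\gamma\mapsto z(\sigma,\sigma^{-1}\gamma\sigma)-z(\gamma,\sigma).
\]
Lift a cocycle for $c_g$ to a cochain $x$ with values in $\EE\otimes V_g$, whose restriction $\bar x$ to $\bar\Pi$ is a cocycle. When $z$ is the coboundary of $x$, the displayed expression equals $\sigma x(\sigma^{-1}\gamma\sigma)-x(\gamma)-(\gamma-1)x(\sigma)$. Hence $\HS(\delta c_g)$ maps to $\sigma\mapsto(\sigma-1)[\bar x]$, and $[\bar x]$ is a linear section $V_g^*\to\tilde Z$.
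\end{proof}

\section{\texorpdfstring{$p$}{p}-adic modular forms}
In this section we describe the de Rham complex of the ordinary affinoid and carry out the only explicit calculation of the paper. For the standard facts on $p$-adic modular forms we refer to \cite{Kat73,Kat76}.

\subsection{The ordinary affinoid}
The moduli problem defining $Y$ has a smooth affine model over $\Z_p$ with geometrically irreducible special fibre \cite[\S\S8.2, 9.3]{DI95}. Let $\A\subset Y^{\mathrm{an}}$ be the generic fibre of its $p$-adic completion. The elliptic curves over this model contain $\mu_p$, so they have ordinary reduction.

For $(E,\iota)$ in $\A$, let $\pi\colon E\to E'=E/\iota(\mu_p)$ be the quotient map, and define $\iota'$ by $\pi^\vee\circ\iota'=\iota$. The map $\Phi(E,\iota)=(E',\iota')$ lifts Frobenius, is finite \'etale of degree $p$ on $\A$, and is $q\mapsto q^p$ on the Tate curve. The $U_p$-correspondence classifies triples $(E,\iota,C)$, where $C\neq\iota(\mu_p)$ is a subgroup of order $p$. Its part lying over $\A$ is identified with $\A$ by $(E,\iota)\mapsto(E',\iota',\ker\pi^\vee)$. Hence, on the cohomology of $\A$ with coefficients in $\HH_j$,
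\begin{equation}\label{eq:Up}
U_p=\Tr_\Phi\circ\pi^{\vee*},\qquad U_p\circ(\pi^*\Phi^*)=p^{j+1}.
\end{equation}

Let $\M_\nu=H^0(\A,\omega^\nu)$. This is the Banach space of $p$-adic modular forms of weight $\nu$ with no condition at the cusps, and its norm is the supremum of the $q$-expansion coefficients. It carries $U_p$ and the operator $\mathsf V\colon q\mapsto q^p$. We have $U_p\mathsf V=1$, so $\M_\nu=\mathsf V\M_\nu\oplus\M_\nu^{U_p=0}$. The operator $d$ maps $\M_\nu^{U_p=0}$ isometrically onto $\M_{\nu+2}^{U_p=0}$, with inverse $\lim_i d^{(p-1)p^i-1}$.

Put $C^0_j=H^0(\A,\Hs_j)$ and $C^1_j=H^0(\A,\Hs_j\otimes\Omega^1)$, and write $b_i=\omega_\can^{j-i}\eta_\can^i$. The unit root splitting gives
\[
C_j^0=\bigoplus_{i=0}^j\M_{j-2i}\,b_i,\qquad C_j^1=\bigoplus_{i=0}^j\M_{j+2-2i}\,b_i\tfrac{dq}q .
\]
In these terms the connection and the Frobenius $\varphi=\pi^*\Phi^*$ are
\begin{equation}\label{eq:formulas}
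\nabla(\xi b_i)=\big(d\xi\, b_i+(j-i)\xi\, b_{i+1}\big)\tfrac{dq}q,\qquad
\varphi\big(\xi b_i\tfrac{dq}q\big)=p^{j-i+1}\,\mathsf V\xi\; b_i\tfrac{dq}q .
\end{equation}

\begin{lemma}\label{homotopy}
There are continuous linear maps $R\colon C^1_j\to C^1_j$ and $S\colon C^1_j\to C^0_j$ such that $\varphi R+\nabla S=1$. Moreover $\omega_g$ and $\omega_h$ are exact on $\A$, and a primitive of $\omega_g$ is
\[
P_g=\sum_{i=0}^{r_2}(-1)^i\,i!\binom{r_2}{i}\,d^{-1-i}g\cdot b_i .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:formulas}, $C^1_j$ is the topological direct sum of $\varphi C^1_j$ and of the forms whose components are killed by $U_p$. On sections whose components are killed by $U_p$, the map $\nabla$ is triangular with $d$ on the diagonal, so it has a continuous inverse. This gives $R$ and $S$, and the exactness. The sum $\nabla P_g$ telescopes to $\omega_g$.
\end{proof}

\subsection{Hida's functional}
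We use Hida's theorem in the following form (see \cite{Hid86}, \cite[\S7.3]{Hid93} and also \cite{Col97}). On $p$-adic modular forms of weight $k\geq2$ and level $N$ that are holomorphic at the cusps, $e_\ord=\lim_i U_p^{i!}$ exists, and its image is the space of classical ordinary forms of that weight and level.

The same then holds on all of $\M_k$. Indeed, modulo a power of $p$ an integral element of $\M_k$ has poles of finite order at the cusps, and $U_p$ divides the maximal order of these poles by $p$. So a high power of $U_p$ makes it congruent to a form that is holomorphic at the cusps.

Thus \eqref{eq:lambda} defines a continuous functional on $\M_k$. It is an eigenvector for $U_p$, the diamond operators and the $T_\ell$ with $\ell\nmid N$, with the eigenvalues of $\breve f$. Also $\lambda(\breve f)\neq0$. We extend it to $C^1_{r_1}$ by
\[
\lambda\Big(\sum_i\xi_ib_i\tfrac{dq}q\Big)=\lambda(\xi_0).
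\]
This extension is still an eigenvector away from $N$, because the unit root splitting is compatible with isogenies.

\begin{lemma}\label{lambda}
We have $\lambda\circ\nabla=0$, $\ \lambda\circ\varphi=\beta\lambda$, and
\[
\lambda(P_g*\omega_h)=(-1)^{k}\,n!\,\lambda\big(d^{-1-n}g\times h\big).
\]
\end{lemma}

\begin{proof}
From $U_pd=p\,dU_p$ we get $e_\ord\circ d=0$. From $U_p\mathsf V=1$ we get $\lambda\circ\mathsf V=a^{-1}\lambda$. The first two claims now follow from \eqref{eq:formulas}. By \eqref{eq:star}, for a variable $T$,
\[
(\omega_\can+T\eta_\can)^{r_2}*\omega_\can^{r_3}\equiv(-1)^{r_1}(-T)^n\,\omega_\can^{r_1}\pmod{\eta_\can}.
\]
So only the term $i=n$ of $P_g$ contributes to the component $\xi_0$ of $P_g*\omega_h$. This component is $(-1)^nn!\,(-1)^{r_1+n}\,d^{-1-n}g\times h$.
\end{proof}

\section{Some \texorpdfstring{$p$}{p}-adic Hodge theory on the ordinary affinoid}
In this section we state the two comparison theorems that we need, and we deduce observations (a) and (b) of the introduction. The cohomology of $\bar\A$ is always pro-\'etale cohomology.

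\subsection{Comparison theorems}\label{sec:comp}
The first theorem is due to Scholze \cite{Sch13}, Liu--Zhu \cite[Theorem 3.9]{LZ17} and Diao--Lan--Liu--Zhu \cite[Theorems 3.2.3, 3.2.7, 3.2.12 and \S3.4]{DLLZ23}.

\begin{teo}\label{dR}
Consider local systems $\LL$ on $Y$ with de Rham fibres and unipotent monodromy at the cusps.
\begin{enumerate}[(i)]
\item There is a tensor functor $\LL\mapsto\DD(\LL)$ to filtered vector bundles on $X$ with a logarithmic connection satisfying Griffiths transversality. It is exact on each step of the filtration, it sends $\HH_j$ to $\Hs_j$, and it sends a representation $W$ of $G$ to $\mathcal O_X\otimes D(W)$.
\item The representation $H^i(\bar Y,\LL)$ is de Rham, and $D(H^i(\bar Y,\LL))$ is the filtered hypercohomology $H^i_\dR(Y,\DD(\LL))$ of the logarithmic de Rham complex. This identification is compatible with morphisms and with connecting maps.
\item The Poincar\'e lemma gives a map $H^1_\dR(\A,\DD(\LL))\to H^1(\bar\A,\LL\otimes\B_\dR)$, natural in $\LL$. Its composite with restriction from $Y$ equals
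\[
H^1_\dR(Y,\DD(\LL))\subset H^1(\bar Y,\LL)\otimes B_\dR\longrightarrow H^1(\bar\A,\LL\otimes\B_\dR).
\]
\end{enumerate}
\end{teo}

Part (iii) holds by construction, since the isomorphism in (ii) is induced by the same Poincar\'e lemma.

The second theorem is local, and we need it only for the sheaves $\HH_j$. Let $C$ be an $L$-Banach space. We form $C\hot B_\cris$ by completing the tensor product with $A_\cris$ and then inverting Fontaine's element $\mathbf t$. We form $C\hot B_\dR$ by inverting $\mathbf t$ in $\varprojlim_i C\hot(B_\dR^+/\mathbf t^i)$.

\begin{teo}\label{local}
For $?\in\{\cris,\dR\}$ there is a $G$-equivariant, $B_?$-linear isomorphism
\[
H^1(\bar\A,\HH_j\otimes\B_?)\cong(C^1_j\hot B_?)\big/\nabla(C^0_j\hot B_?).
\]
These isomorphisms are compatible with $\B_\cris\to\B_\dR$, with the map of Theorem \ref{dR}(iii), and with pullback along $\Phi$ and $\pi$. For $?=\cris$, the Frobenius of $\B_\cris$ corresponds to $\varphi\otimes\varphi$.
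\end{teo}

This is the Poincar\'e lemma combined with the geometric acyclicity of $\mathcal O\B_?$ on a smooth affine formal scheme over $\Z_p$. For $?=\cris$ see Tan--Tong \cite{TT19}, where the acyclicity is taken from Andreatta--Brinon \cite{AB13}. The statement is the one outlined before Theorem 1.2 of \cite{TT19}; Theorem 1.3 there shows that $\HH$ is associated with the $F$-isocrystal $\Hs$, and \S2.4 compares with the de Rham sheaves. For $?=\dR$ see \cite[\S\S6--7]{Sch13} and \cite[\S3.1]{LZ17}.

\subsection{The kernel of \texorpdfstring{$U_p$}{Up} and the class \texorpdfstring{$\eta_f$}{eta}}

\begin{lemma}\label{key}
If $z\in H^1(\bar Y,\HH_j)$ and $U_pz=0$, then $z$ maps to zero in $H^1(\bar\A,\HH_j\otimes\B_\cris)$, and hence also in $H^1(\bar\A,\HH_j\otimes\B_\dR)$.
\end{lemma}

\begin{proof}
Since $\Phi$ is finite \'etale on $\A$, we have $\Phi^{-1}\B_\cris=\B_\cris$. So the operators in \eqref{eq:Up} act on $H^1(\bar\A,\HH_j\otimes\B_\cris)$ and satisfy the same relation, and restriction from $\bar Y$ commutes with $U_p$. Under Theorem \ref{local}, the operator $\pi^*\Phi^*$ becomes $\varphi\otimes1$, which is surjective by Lemma \ref{homotopy}. Write the image of $z$ as $\pi^*\Phi^*z'$. Applying $U_p$ gives $p^{j+1}z'=0$, so $z'=0$.
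\end{proof}

By Theorem \ref{local} and Lemma \ref{lambda}, $\lambda\hot1$ defines compatible, $G$-equivariant, $B_?$-linear maps
\[
\Lambda\colon H^1(\bar\A,\HH_{r_1}\otimes\B_?)\to B_?\qquad(?\in\{\cris,\dR\}).
\]
In the crystalline case they satisfy
\begin{equation}\label{eq:Lphi}
\Lambda\circ\varphi=\beta\,\varphi\circ\Lambda .
\end{equation}

\begin{prop}\label{eta}
The map $\Lambda\colon H^1(\bar Y,\HH_{r_1})\to B_\cris$ factors through $V_f(1-k)$. As an element of $D_\cris(V^*(f)(k-1))$ it equals $\eta_f\otimes t_{k-1}$.
\end{prop}

\begin{proof}
By Theorem \ref{dR}(iii), the functional induced by $\Lambda$ on $H^1_\dR(Y,\Hs_{r_1})$ is restriction to $\A$ followed by $\lambda$. This has the eigenvalues of $\breve f$, so $\Lambda$ factors through $V(f)(1-k)$. Write $\Lambda=\eta\otimes t_{k-1}$ with $\eta\in D_\cris(V^*(f))$. Then $\eta$ agrees with $\lambda$ on $\Fil^0D(V(f))$.

\'Etale classes are fixed by Frobenius, so \eqref{eq:Lphi} gives $\varphi(\eta\otimes t_{k-1})=\beta^{-1}\eta\otimes t_{k-1}$. This says that $\varphi\eta=a\eta$. As $a$ is a unit, $\eta=\eta_f$ by Definition \ref{defeta}. Finally, $\Lambda$ kills the kernel of $U_p$ by Lemma \ref{key}.
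\end{proof}

In particular, the test vector of Theorem \ref{main} factors through $D(V)$. From now on the triple is convenient, and we put $W=V_g\otimes V_h(-n)$.

\begin{lemma}\label{noeigen}
We have $D_\cris(W)^{\beta\varphi=1}=0$.
\end{lemma}

\begin{proof}
Let $F$ be as in the definition of a convenient triple. The period $\Lambda$ induces a map $D_{\cris,F}(V(f,g,h))\to D_{\cris,F}(W)$ which intertwines $\varphi$ with $\beta\varphi$. This map is surjective. Indeed, $V(f,g,h)$ is crystalline over $F$, and the corresponding map on $D_{\dR,F}$ is surjective because $\lambda\neq0$. Since $\varphi-1$ is bijective on the source, $\beta\varphi-1$ is surjective on the target. The target has finite dimension, so $\beta\varphi-1$ is injective on it.
\end{proof}

\section{The explicit reciprocity law}
We now prove Theorem \ref{main}. We first extend the period $\Lambda$ to $Z$, and then evaluate the result on the two splittings of \eqref{eq:Z}.

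\subsection{Extension of the period}
The class $\bar c_h$ lies in $V_h^*\otimes V_h$, so by Lemma \ref{key} the sequence \eqref{eq:G} splits over $\bar\A$ after tensoring with $\B_?$. The same is then true of \eqref{eq:E}. For $?\in\{\cris,\dR\}$ we obtain an exact sequence
\begin{equation}\label{eq:split}
0\to H^1(\bar\A,\HH_{r_1}\otimes\B_?)\otimes V_h(-n)\to H^1(\bar\A,\EE\otimes\B_?)\to H^1(\bar\A,\HH_{r_2}\otimes\B_?)\to0 .
\end{equation}
The splitting serves only to prove exactness. The maps in \eqref{eq:split} are the natural ones, so they commute with $G$, with Frobenius and with $\B_\cris\to\B_\dR$.

By Lemma \ref{key} again, $V_g^*$ maps to zero in the last term. So $\tilde Z$ maps into the first term, and we can compose with $\Lambda\otimes1$. On classes coming from $H^1(\bar Y,\HH_{r_1})(-n)\otimes V_h$ the composite is $\Lambda\otimes1$, which factors through $K$ by Proposition \ref{eta}. We therefore get a $G$-equivariant map
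\[
\Theta\colon Z\to B_\cris\otimes V_h(-n),\qquad\text{with}\qquad\Theta|_K=\Lambda\otimes1,\qquad\beta\,\varphi\circ\Theta=\Theta .
\]
The last identity follows from \eqref{eq:Lphi}. We extend $\Theta$ linearly over $B_\cris$ and over $B_\dR$.

Regard $\omega_h$ as a functional on $D(V_h(-n))$. The representation $\tilde Z$ is de Rham by Theorem \ref{dR}, so $\omega_g$ has a lift
\[
\tilde\omega\in\Fil^{l-1}D(\tilde Z)\subset\Fil^{l-1}H^1_\dR(Y,\DD(\EE)).
\]

\begin{prop}\label{logformula}
We have $\log_\BK(\kappa)(\eta_f\otimes\omega_g\otimes\omega_h\otimes t_{r+2})=-\omega_h(\Theta(\tilde\omega))$.
\end{prop}

\begin{proof}
Let $y\in D(V)$ represent the image of $-\log_\BK(\kappa)$, so that $[Z]=\exp(y)$ by Lemma \ref{extclass}. By the definition of $\exp$, there are a linear section $s$ of \eqref{eq:Z} and an element $b\in B_\cris^{\varphi=1}\otimes V$ such that
\[
b\equiv y\pmod{B_\dR^+\otimes V},\qquad(\sigma-1)s=(\sigma-1)b\quad(\sigma\in G).
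\]
Thus $s_\varphi=s-b\colon V_g^*\to B_\cris^{\varphi=1}\otimes Z$ is $G$-equivariant. The composite $\Theta\circ s_\varphi$ is an element of $D_\cris(W)$ fixed by $\beta\varphi$. By Lemma \ref{noeigen}, it is zero.

Both $s(\omega_g)$ and $\tilde\omega$ lift $\omega_g$ to $\Fil^{l-1}B_\dR\otimes Z$. Hence
\[
y(\omega_g)\equiv s(\omega_g)-s_\varphi(\omega_g)\equiv\tilde\omega-s_\varphi(\omega_g)\pmod{\Fil^{l-1}B_\dR\otimes K}.
\]
The outer terms lie in $D(K)$, so they agree modulo $\Fil^{l-1}D(K)$. By Proposition \ref{eta}, the restriction of $\omega_h\circ\Theta$ to $D(K)$ is $\eta_f\otimes\omega_h$. This functional kills $\Fil^{l-1}D(K)$, since the test vector lies in $\Fil^0$. Applying it, we find that the value of $y$ on the test vector is $\omega_h(\Theta(\tilde\omega))$.
\end{proof}

\subsection{The Hodge splitting}
Let $\mathcal G$ and $\mathcal E$ be the pushouts of $\DD(\GG)$ and $\DD(\EE)$ along the functional $\omega_h$. They are extensions of logarithmic connections on $X$,
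\[
0\to\Hs_{r_3}\to\mathcal G\to\mathcal O_X\to0,\qquad0\to\Hs_{r_1}\to\mathcal E\to\Hs_{r_2}\to0,
\]
and $\mathcal E$ is the pushout of $\Hs_{r_2}\otimes\mathcal G$ along $*$.

\begin{lemma}\label{hodgesplit}
There is a lift $u\in H^0(X,\mathcal G)$ of $1$ such that $\nabla u=\omega_h$ and such that the image of $\tilde\omega$ in $H^1_\dR(Y,\mathcal E)$ is the class of $\omega_g\otimes u$.
\end{lemma}

\begin{proof}
The functional $\omega_h$ kills $\Fil^{-r_3}D(V_h)$, and $\Fil^{j+1}\Hs_j=0$ for all $j$. Therefore $1\otimes\omega_h$ kills $\Fil^0(\Hs_{r_3}\otimes D(V_h))$ and sends $\Fil^{-1}(\Hs_{r_3}\otimes D(V_h))$ into $\omega^{r_3}$. By the first property, the local lifts of $1$ to $\Fil^0\DD(\GG)$ all have the same image in $\mathcal G$, and these images glue to a section $u$. By the second property and Griffiths transversality, $\nabla u\in H^0(X,\omega^{r_3}\otimes\Omega^1_{\log})$. The class of $\nabla u$ is the image of $1$ under the connecting map. By Theorem \ref{dR}(ii) this is the contraction of $\bar c_h$ with $\omega_h$, which is the class of $\omega_h$. So $\nabla u=\omega_h$ by \eqref{eq:hodge}.

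Next, $\omega_h$ kills $\Fil^{n-r_3}D(V_h(-n))$, and $r_2-r_1=2n-r_3\geq n-r_3$. Therefore $1\otimes\omega_h$ kills $\Fil^{r_2}(\Hs_{r_1}\otimes D(V_h(-n)))$. It follows that the map $\DD(\EE)\to\mathcal E$ kills $\Fil^{r_2+1}\DD(\EE)$. It also follows that on $\Fil^{r_2}\DD(\EE)$ this map is the projection to $\omega^{r_2}$ followed by $x\mapsto x\otimes u$. Now $\tilde\omega$ comes from the hypercohomology of
\[
\big[\Fil^{r_2+1}\DD(\EE)\to\Fil^{r_2}\DD(\EE)\otimes\Omega^1_{\log}\big],
\]
and its projection to $H^0(X,\omega^{r_2}\otimes\Omega^1_{\log})$ is $\omega_g$ by \eqref{eq:hodge}. So its image is the class of $\omega_g\otimes u$.
\end{proof}

\subsection{End of the proof}
The form $\omega_g$ is exact on $\A$. Hence the restriction of $\tilde\omega$ to $\A$ is the image of a class
\[
\theta\in H^1_\dR(\A,\Hs_{r_1})\otimes D(V_h(-n)).
\]
By Theorem \ref{dR}(iii), $\theta$ gives the preimage of $\tilde\omega$ in the first term of \eqref{eq:split} for $?=\dR$. Thus $\Theta(\tilde\omega)=(\lambda\otimes1)\theta$.

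The form $\omega_h=\nabla u$ is also exact on $\A$. So $\mathcal G$ and $\mathcal E$ split there as connections, and $H^1_\dR(\A,\Hs_{r_1})$ injects into $H^1_\dR(\A,\mathcal E)$. In the latter group $(1\otimes\omega_h)\theta$ is the class of $\omega_g\otimes u$, by Lemma \ref{hodgesplit}. The Leibniz rule
\[
\nabla(P_g\otimes u)=\omega_g\otimes u+P_g*\omega_h
\]
then shows that $(1\otimes\omega_h)\theta$ is the class of $-P_g*\omega_h$. By Proposition \ref{logformula} and Lemma \ref{lambda},
\[
\log_\BK(\kappa)(\eta_f\otimes\omega_g\otimes\omega_h\otimes t_{r+2})=\lambda(P_g*\omega_h)=(-1)^k\,n!\,\lambda\big(d^{-1-n}g\times h\big).
\]
Since $n=r-k+2$ and $-1-n=(k-l-m)/2$, this is the formula of Theorem \ref{main}. \qed

\end{document}
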